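\documentclass[letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newenvironment{algorithmblock}[1]
  {\par\smallskip\noindent\textbf{#1.}\ }
  {\par\smallskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\cand}{\mathrm{cand}}

\title{Nearly Tight Bounds for Learning Proportional Committees\\ from Violation Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the violation-feedback model of Connor (2026), a learner proposes
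committees of size $k$ until one satisfies extended justified representation
plus (EJR+) for a hidden approval profile. Each rejection comes with a
violation, or only with the omitted candidate behind it. It is known that
$O(k^2\log k)$ rejections suffice if the learner sees full violations or may
randomize. The best lower bounds were $\Omega(k^{3/2})$ for deterministic
learners and $k$ for randomized ones.

We prove that $\Omega(k^2)$ rejections are necessary, even for randomized
learners that see full violations. This determines three of the four EJR+
rejection complexities up to a logarithmic factor and proves Connor's
conjecture that the randomized complexity is superlinear. For deterministic
learners that see only the candidate, we show that searching a tree of swaps
requires $2^{\Omega(k)}$ rejections, and that following a single path of swaps
admits no bound in terms of $k$. We do not remove the logarithmic gap for EJR+
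itself, but we obtain tight bounds on both sides of it: $\Theta(k^2)$ when
violations have level at most a fixed $L\ge2$, and $\Theta(k^2\log k)$ for the
stronger condition that the known algorithms guarantee.
\end{abstract}

\section{Introduction}

A proportional committee can be found without collecting ballots. In the model
introduced by \citet{Connor2026}, an organizer announces a committee of size
$k$ and waits for an objection. An objection names an omitted candidate,
supported by a group that is large enough to deserve $\ell$ seats but in which
nobody approves $\ell$ committee members. The organizer then tries again. A
committee that admits no objection satisfies \emph{extended justified
representation plus} (EJR+) \citep{BrillPeters2023}. The organizer, called the
learner, receives either the whole objection (\emph{full-witness feedback}) or
just the candidate (\emph{candidate-only feedback}).

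Connor showed that the number of rejected committees can be bounded in terms of
$k$ alone. For the weaker axiom PJR+, exactly $k$ rejections are needed. For
EJR+, local search on the proportional approval voting (PAV) score needs at most
$k^2H_k=O(k^2\log k)$, where $H_k$ is the $k$th harmonic number. The
accompanying lower bounds are much smaller. They leave room for a deterministic
learner with $O(k^{3/2})$ rejections and for a randomized learner with $k$. This
raises the following question.

\begin{center}
\emph{Can any learner reach EJR+ substantially faster than PAV local search?}
\end{center}

We show that no learner can save more than a logarithmic factor.

\subsection{Our results}

Let $Q_\rho(k)$ and $\widetilde Q_\rho(k)$ be the deterministic and randomized
rejection complexities of EJR+ under feedback $\rho\in\{\full,\cand\}$. Our main
result, Theorem~\ref{thm:quadratic}, is that all four are at least $k^2/80-80$.
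Together with Connor's upper bounds, it gives
$$
\frac{k^2}{80}-80
\;\le\;
Q_{\full}(k),\ \widetilde Q_{\full}(k),\ \widetilde Q_{\cand}(k)
\;\le\; k^2H_k .
$$
In particular, it proves the conjecture $\widetilde Q_{\full}(k)=\omega(k)$ of
\citet[Section~6]{Connor2026}.

The earlier lower bound raises the level $\ell$ of its violations to order
$\sqrt k$. Ours uses only levels one and two. The adversary repeatedly moves a
thin slice of the electorate from level one to level two. The slice cuts through
the supporters of every level-one candidate returned so far, so each of these
candidates loses a little of its value. The losses add up to a constant number
of seats, and the learner must obtain $\Omega(k)$ new candidates to recover
them. The adversary can do this $\Omega(k)$ times.

We next consider deterministic learners with candidate-only feedback. The only
known upper bound, $2^{O(k^2(\log k)^2)}$, comes from a \emph{branching learner},
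which forms each proposal by swapping a returned candidate into the committee
against which it was returned. We prove that every such learner needs
$2^{\Omega(k)}$ rejections. If it always modifies its latest proposal, it can be
rejected arbitrarily often (Theorem~\ref{thm:branching}). In contrast, a single
path of $O(k^2\log k)$ swaps suffices with either witnesses or random bits.

Finally, we examine the remaining logarithmic factor (Theorem~\ref{thm:tight}).
If only violations of level at most a fixed $L\ge2$ count, the three
complexities displayed above are $\Theta(k^2)$. If the oracle may instead return
any candidate with marginal PAV score at least $n/k$, where $n$ is the number of
voters, they are $\Theta(k^2\log k)$. The exact order for EJR+ itself remains
open. Table~\ref{tab:results} compares the old and new bounds.

\begin{table}[t]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
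\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Complexity} & \textbf{Previous lower bound} & \textbf{New lower bound} & \textbf{Upper bound}\\
\midrule
$Q_{\full}(k)$ & $\Omega(k^{3/2})$ & $\Omega(k^2)$ {\scriptsize(Thm.~\ref{thm:quadratic})} & $O(k^2\log k)$\\
$\widetilde Q_{\full}(k)$, $\widetilde Q_{\cand}(k)$ & $k$ & $\Omega(k^2)$ {\scriptsize(Thm.~\ref{thm:quadratic})} & $O(k^2\log k)$\\
$Q_{\cand}(k)$ & $\Omega(k^{3/2})$ & $\Omega(k^2)$ {\scriptsize(Thm.~\ref{thm:quadratic})} & $2^{O(k^2(\log k)^2)}$\\
\midrule
$Q_{\cand}(k)$, branching learners & $\Omega(k^{3/2})$ & $2^{\Omega(k)}$ {\scriptsize(Thm.~\ref{thm:branching})} & $2^{O(k^2(\log k)^2)}$\\
$Q_{\cand}(k)$, single-path learners & $\Omega(k^{3/2})$ & $\infty$ {\scriptsize(Thm.~\ref{thm:branching})} & ---\\
\bottomrule
\end{tabular}
\caption{Rejection complexity of EJR+. The previous lower bounds and the upper
bounds are due to \citet{Connor2026}.}
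\label{tab:results}
\end{table}

\subsection{Related work}

The model and all earlier bounds for it are due to \citet{Connor2026}. We reuse
two devices from his lower bounds: answering with a candidate that has never
been proposed, and concealing useful candidates among many unapproved ones. The
upper bounds in Section~\ref{sec:log} are his arguments, applied to a truncated
score. Learning from violated constraints goes back to the trial-and-error model
of \citet{BeiChenZhang2013}, and \citet{LiuKempeMicha2026} study it for fair
division.

Extended justified representation (EJR) was defined by \citet{AzizEtAl2017} and
strengthened to EJR+ by \citet{BrillPeters2023}. The $O(k^2\log k)$ bound for
PAV local search with threshold $n/k^2$ is due to \citet{AzizEtAl2018}.
\citet{HalpernEtAl2023} adapt that search to queries about ballots and stop it
once every marginal PAV score is below $n/k$; this is the condition studied in
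Section~\ref{sec:log}. \citet{KraiczyElkind2024} show that local search without
a threshold can take superpolynomially many swaps. Their bound concerns one
algorithm with access to the profile, whereas our quadratic bound concerns
every learner. Our weights on voters are similar in spirit to the price systems
of \citet{PetersSkowron2020}, and Section~\ref{sec:branching} uses the
heavy-path decomposition of \citet{SleatorTarjan1983}.

\section{The Violation-Feedback Model}
\label{sec:model}

\subsection{Proportional representation}

Write $[r]:=\{1,\ldots,r\}$ and $H_r:=\sum_{j=1}^r1/j$, with $H_0:=0$. An
election has a set $N$ of $n$ voters, a set $C$ of $m$ candidates, and a profile
$A=(A_i)_{i\in N}$ of approval sets $A_i\subseteq C$. The \emph{support} of a
candidate is the set of voters who approve it. A \emph{committee} is a
$k$-element set $W\subseteq C$, and the \emph{utility} of voter $i$ is
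$u_i(W):=|A_i\cap W|$. We abbreviate $(W\setminus\{d\})\cup\{c\}$ to $W-d+c$.

\begin{definition}[EJR+ violation \citep{BrillPeters2023}]
A triple $(\ell,c,S)$ with $\ell\in[k]$, $c\in C\setminus W$, and $S\subseteq N$
is a \emph{violation} of $W$ at \emph{level} $\ell$ if $|S|\ge\ell n/k$ and every
$i\in S$ has $c\in A_i$ and $u_i(W)<\ell$. A committee with no violation
satisfies EJR+.
\end{definition}

\subsection{Feedback model and rejection complexity}

We follow \citet{Connor2026}. The learner knows $N$, $C$, and $k$, and the
profile is fixed and hidden. In each round the learner proposes a committee. A
truthful oracle accepts if the committee satisfies EJR+. Otherwise it picks a
violation $(\ell,c,S)$, possibly depending on the whole history, and reveals the
triple ($\rho=\full$) or only $c$ ($\rho=\cand$). Let $\tau$ count the rejections
before the first acceptance.

\begin{definition}[Rejection complexity]
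We set
$$
Q_\rho(k):=\sup_{n,m}\ \inf_{\text{learner}}\ \sup_{\text{profile, oracle}}\tau,
$$
where the infimum is over deterministic learners and the oracle is truthful for
the profile. The quantity $\widetilde Q_\rho(k)$ is defined in the same way with
randomized learners and $\E[\tau]$. In that case the profile may not depend on
the learner's random bits.
\end{definition}

A learner may ignore its random bits and the witness group, so
$\widetilde Q_{\full}(k)$ is the smallest of the four complexities. Whenever we
prescribe an oracle's responses on some histories, it answers in an arbitrary
truthful way on all others.

\section{Hidden Supports}
\label{sec:hiding}

It is convenient to let the adversary invent a new candidate in every round and
choose its support after seeing the proposal. Against a randomized learner this
appears to conflict with the requirement of a fixed profile. The conflict
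disappears if the profile already contains a concealed candidate for every
support that the adversary might want.

\begin{definition}
Fix $N$ and $k$. A \emph{support strategy of length $T$} is a deterministic rule
for the following game. In round $t\in[T]$, an opponent names a set
$I_t\subseteq[t-1]$ with $|I_t|\le k$. The rule answers with a level
$\ell_t\in[k]$ and a set $S_t\subseteq N$ such that $|S_t|\ge\ell_tn/k$ and every
voter in $S_t$ belongs to fewer than $\ell_t$ of the sets $S_j$ with $j\in I_t$.
\end{definition}

\begin{lemma}
\label{lem:hiding}
Suppose that a support strategy of length $T$ exists. Then
$\widetilde Q_{\full}(k)\ge T$. Moreover, $m=(k+1)T$ candidates suffice to force
$T$ rejections on any deterministic learner.
\end{lemma}

\begin{proof}
We write $W_t$ for the proposal and $c_t$ for the returned candidate in round
$t$, and we feed the strategy the sets $I_t:=\{j<t:c_j\in W_t\}$.

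For a deterministic learner, choose $c_t$ outside
$W_1\cup\cdots\cup W_t\cup\{c_1,\ldots,c_{t-1}\}$ and return $(\ell_t,c_t,S_t)$.
After round $T$, give each $c_t$ the support $S_t$ and every other candidate the
empty support. No $c_j$ with $j\ge t$ lies in $W_t$, so all responses are
violations for this profile.

For a randomized learner, let $\Lambda:=[T]\times2^N$, let
$m>(k+1)T+|\Lambda|$, and draw a uniformly random injection
$\pi:\Lambda\to C$. Give candidate $\pi(t,S)$ the support $S$, and give all
candidates outside $\pi(\Lambda)$ the empty support. Call a proposal
\emph{clean} if each of its members in $\pi(\Lambda)$ was returned in an earlier
round. As long as $t\le T$ and $W_1,\ldots,W_t$ are clean, the oracle returns
$(\ell_t,c_t,S_t)$ with $c_t:=\pi(t,S_t)$. This candidate has not been returned
before, so $c_t\notin W_t$. Cleanness also gives
$u_i(W_t)=|\{j\in I_t:i\in S_j\}|$ for every voter $i$. The response is
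therefore a violation.

Fix the learner's random bits, and condition on any particular history of $t-1$
clean rounds. This determines $W_t$. The conditioning event says exactly that
$\pi$ takes prescribed values on $t-1$ elements of $\Lambda$ and misses all other
candidates proposed so far. The remaining elements of $\Lambda$ are thus
injected uniformly into the candidates that have been neither proposed nor
returned, of which there are at least $m-(k+1)T$. Hence $W_t$ fails to be clean
with probability at most $k|\Lambda|/(m-(k+1)T)$. Summing over $t$, the first $T$
proposals are all rejected with probability at least
$$
1-\frac{kT|\Lambda|}{m-(k+1)T}.
$$
By averaging, some fixed $\pi$ achieves this probability over the learner's
random bits alone. Letting $m\to\infty$ gives $\widetilde Q_{\full}(k)\ge T$.
\end{proof}

The proof uses only that the validity of a response is determined by the
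utilities of the voters in $S$, once these voters approve the omitted candidate.
It therefore also applies to the two variants of EJR+ in Section~\ref{sec:log}.

\section{Forced Replacement}
\label{sec:quadratic}

We now construct a support strategy of quadratic length. Let $k\ge80$ and
$q:=k^2$, and arrange the voters in a grid $N:=[k]\times[q]$ with $k$ rows and
$q$ columns. The quota $n/k$ equals $q$, so each row is entitled to one seat.
Level-one supports will run down columns, while voters will move to level two by
whole rows. Every move therefore affects every earlier level-one support.

\begin{algorithmblock}{Row-Promotion Strategy}
Play one phase for each $s=k,\,k-20,\,k-40,\ldots$ with $s\ge80$, in this order.
Phase $s$ lasts $\lfloor s/2\rfloor$ rounds. During it, the voters in rows
$1,\ldots,s$ are \emph{low}, all others are \emph{high}, and
$w_s:=\lceil q/s\rceil$. When the opponent names $I$, put
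$u_i:=|\{j\in I:i\in S_j\}|$, and call a column \emph{empty} if all its low
voters have $u_i=0$.
\begin{enumerate}
\item If at least $w_s$ columns are empty, choose a set $Y$ of $w_s$ empty
columns and answer with level $1$ and support $[s]\times Y$.
\item Otherwise, answer with level $2$ and a support consisting of $2q$ high
voters with $u_i\le1$.
\end{enumerate}
\end{algorithmblock}

The first answer is legal because $sw_s\ge q$. The second is legal whenever the
required voters exist, which the next lemma guarantees.

\begin{lemma}
\label{lem:never-stuck}
In every round of phase $s$, if fewer than $w_s$ columns are empty, then at
least $2q$ high voters have $u_i\le1$.
\end{lemma}

\begin{proof}
Suppose that fewer than $w_s$ columns are empty and fewer than $2q$ high voters
have $u_i\le1$. Give each low voter weight $\omega(i):=1$ and each high voter
weight $\omega(i):=1/2$. We estimate
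$$
\Psi:=\sum_{i\in N}\omega(i)u_i=\sum_{j\in I}\omega(S_j)
$$
in two ways.

A high voter never becomes low again, so every earlier level-two support
consists of high voters. Every earlier level-one support has the form
$[s']\times Y$ with $s'\ge s$ and $|Y|=w_{s'}\le w_s$. Consequently, all low
voters in a column have the same utility. At most $w_s-1<q/s$ columns are empty,
so fewer than $q$ low voters have $u_i=0$. Apart from these voters and the fewer
than $2q$ high voters with $u_i\le1$, everybody has $\omega(i)u_i\ge1$. Thus
\begin{equation}
\Psi>kq-3q.
\label{eq:demand}
\end{equation}

Next, let $x$ be the number of level-one supports indexed by $I$. They meet all
of the more than $q-w_s$ nonempty columns, and each meets at most $w_s$ columns.
Using $w_s<(q+s)/s$ and $s^2\le q$, we get
$$
x+1>\frac{q}{w_s}>\frac{sq}{q+s}=s-\frac{s^2}{q+s}>s-1,
$$
so $x\ge s-1$. At most $s/2-1$ of these supports were created in the current
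phase. Hence at least $s/2$ of them come from phases $s'\ge s+20$.

A level-two support has weight exactly $q$. A level-one support from phase
$s'\ge s$ has weight
$$
w_{s'}\Bigl(s+\frac{s'-s}{2}\Bigr)
=s'w_{s'}-w_{s'}\frac{s'-s}{2}
\le q+k-\frac q2\cdot\frac{s'-s}{s'}.
$$
So every support has weight at most $q+k$, and a level-one support from an
earlier phase has weight at most $q+k-10q/(s+20)$. Since $|I|\le k$, $k^2=q$,
and $s\ge80$, it follows that
$$
\Psi\le k(q+k)-\frac s2\cdot\frac{10q}{s+20}
=kq+q-\frac{5s}{s+20}\,q
\le kq-3q.
$$
This contradicts \eqref{eq:demand}.
\end{proof}

\begin{theorem}
\label{thm:quadratic}
For every $k\ge1$ and $\rho\in\{\full,\cand\}$,
$$
Q_\rho(k)\ge\widetilde Q_\rho(k)\ge\frac{k^2}{80}-80.
$$
The bound is attained using only violations of levels one and two. Against
deterministic learners, $k^3$ voters and $O(k^3)$ candidates suffice.
\end{theorem}

\begin{proof}
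The bound is trivial for $k<80$. For $k\ge80$, Lemma~\ref{lem:never-stuck} shows
that the Row-Promotion Strategy is a support strategy. Phase $s$ has length
$$
\Bigl\lfloor\frac s2\Bigr\rfloor\ge\frac{s-10}{2}=\frac1{40}\int_{s-20}^{s}z\,dz.
$$
The last phase has $s<100$, so the intervals $[s-20,s]$ cover $[80,k]$. The total
length is therefore at least $(k^2-80^2)/80$, and it is clearly $O(k^2)$. Apply
Lemma~\ref{lem:hiding}.
\end{proof}

\citet[Sections~4 and~5.1]{Connor2026} proves $Q_{\full}(k)\le k^2H_k$ and
$\widetilde Q_{\cand}(k)\le k^2H_k$. We obtain the following.

\begin{corollary}
Each of $Q_{\full}(k)$, $\widetilde Q_{\full}(k)$, and $\widetilde Q_{\cand}(k)$
is $\Omega(k^2)$ and $O(k^2\log k)$.
\end{corollary}

\section{The Branching Barrier}
\label{sec:branching}

A deterministic learner with candidate-only feedback is in a weaker position
still. The adversary can return a new candidate in every round, observe all the
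proposals, and only then decide who approves what. In particular, it can choose
each support knowing which candidates the learner will delete first.

\begin{definition}
A deterministic candidate-only learner is a \emph{branching learner} if each
proposal after the first equals $W-d+c$, where $W$ is an earlier proposal, $c$ is
the response to that proposal, and $d\in W$. It is a \emph{single-path learner}
if $W$ is always the latest proposal.
\end{definition}

The exhaustive search of \citet[Section~5.4]{Connor2026} is a branching learner.
Single-path learners are the deterministic insertion--deletion learners of his
Section~5.3.

\begin{theorem}
\label{thm:branching}
Let $n=k\ge210$ and $m\ge k+T$. If $T\le2^{k/210-1}$, then every branching
learner can be forced to incur $T$ rejections. For single-path learners, the
same holds for every $T$. In both cases, violations of levels one and two
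suffice.
\end{theorem}

The idea is to keep a seat wasted at all times. Suppose that two committee
members are each approved by one voter, and a third member, which we call a
\emph{guard}, is approved by the same two voters. These three seats serve only
two voters, which tends to leave another voter with nothing. The danger is that
the guard outlives the other two members, since then one seat serves two voters.
We first choose the guards so that few of them are in this danger at once.
Throughout the section, $k\ge210$ and $L:=\lfloor k/7\rfloor$.

\subsection{Choosing guards along a path}

Consider committees $W_1,\ldots,W_T$ with $W_{t+1}=W_t-d_t+c_t$, where
$d_t\in W_t$ and the candidates $c_t$ are distinct and lie outside $W_1$. For the
analysis only, continue the sequence forever by inserting new candidates and
always deleting the oldest member. Here the members of $W_1$ are called
\emph{initial} and are the oldest, in some fixed order, and the other candidates
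are ordered by insertion time. Each candidate now belongs to $W_t$ for a finite
interval of times $t$, its \emph{lifetime}.

The $L$ oldest members of $W_t$ are \emph{senior} at time $t$. A senior
candidate stays senior until it is deleted. A time $t\in[T]$ is \emph{late} if
$W_t$ has fewer than $L$ initial members, and \emph{early} otherwise.

\begin{lemma}
\label{lem:guards}
There is a set $G\subseteq\{c_1,\ldots,c_{T-1}\}$ such that, for every
$t\in[T]$:
\begin{enumerate}
\item[(a)] at most one member of $G$ is senior at time $t$;
\item[(b)] if $t$ is late, then $|G\cap W_t|\ge4$;
\item[(c)] $|G\cap W_t|\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $c\in\{c_1,\ldots,c_{T-1}\}$ that is ever senior, let $J_c$ be the
interval of times at which it is senior, and let $e_c:=\max J_c$. Scan these
candidates in increasing order of $e_c$, and put $c$ into a set $Z$ if $J_c$ is
disjoint from $J_z$ for all $z$ already in $Z$. Then every $J_c$ contains $e_z$
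for some $z=z(c)\in Z$. Let $G_0$ consist of $Z$ and of those candidates among
$c_1,\ldots,c_{T-1}$ that are never senior. Every subset of $G_0$ satisfies (a).

We claim that $G_0$ satisfies (b). Suppose that $t$ is late and
$|G_0\cap W_t|\le3$. At most $L-1$ members of $W_t$ are initial, and at most
three others are never senior. We divide the remaining members $c$ according to
$z=z(c)$.
\begin{itemize}
\item If $e_z\le t$, then $c$ is senior at time $t$. There are at most $L$ such
members.
\item If $e_z>t$ and $z\in W_t$, then $c$ is senior at one of at most three
times $e_z$. There are at most $3L$ such members.
\item If $e_z>t$ and $z\notin W_t$, then $z$ is younger than all of $W_t$. Since
$z$ is senior at time $e_z$, we have $|W_t\cap W_{e_z}|\le L-1$. All members in
this case are still present at the earliest such time $e_z$, so there are at
most $L-1$ of them.
\end{itemize}
In total, $k\le6L+1<7L\le k$, a contradiction.

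Let $G$ be an inclusion-minimal subset of $G_0$ satisfying (b). Suppose that nine
members of $G$ lie in $W_t$. Among them, mark four whose lifetimes begin first
and four whose lifetimes end last. Some member is unmarked, and at every time in
its lifetime four marked members are present. It could be removed from $G$,
contrary to minimality. This proves (c).
\end{proof}

\subsection{Assigning supports on a tree}

A \emph{swap tree} is a finite rooted tree in which each node $v$ carries a
committee $W_v$ and a candidate $c_v$. The candidates $c_v$ are distinct and lie
outside the root committee, and each child of $v$ carries a committee
$W_v-d+c_v$ with $d\in W_v$. In particular, $c_v\notin W_v$.

\begin{proposition}
\label{prop:tree}
For every swap tree with at most $2^{k/210-1}$ leaves, there is a profile with
$n=k$ voters in which each $W_v$ has a violation of level at most two with
candidate $c_v$.
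\end{proposition}

\begin{proof}
At each internal node, call the edge to one child with the most leaves below it
\emph{heavy}, and call the edges to the other children \emph{light}. The heavy
edges partition the nodes into paths. Descending a light edge at least halves
the number of leaves, so every node has at most $k/210-1$ light edges above it.
We assign supports along one heavy path at a time, starting from the root.

\smallskip\noindent\emph{The invariant.}
Each heavy path has a family of $r$ disjoint \emph{frozen} pairs of voters, where
$r$ is at most ten times the number of light edges above the path. The other
$k-2r$ voters are \emph{free}. A candidate is \emph{inner} if its support lies in
a frozen pair, a \emph{single} if its support is one free voter, and a
\emph{guard} if its support is two free voters. We maintain the following for
every committee on the path:
\begin{itemize}
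\item every member is inner, a single, or a guard;
\item each frozen pair contains the supports of at most three members;
\item the singles have distinct supports, and the guards have disjoint supports.
\end{itemize}
In addition, the first committee on the path has no guards. At the root, we take
$r=0$ and give the $k$ members distinct one-voter supports.

\smallskip\noindent\emph{The rules.}
Write $(W_1,c_1),\ldots,(W_T,c_T)$ for the nodes of the current path, and take
$G$ from Lemma~\ref{lem:guards}. A single in $W_t$ is \emph{available} if its
voter approves no guard in $W_t$. To \emph{make $c_t$ a guard}, take the two
available singles in $W_t$ whose lifetimes end last, and let their two voters be
the support of $c_t$. These two singles are the \emph{base} of $c_t$. We assign
the support of $c_t$ by the first rule that applies.
\begin{enumerate}
\item If $c_t\in G$, make $c_t$ a guard.
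\item If some frozen pair contains the support of at most one member of $W_t$,
use that pair.
\item If some free voter approves no member of $W_t$, use that voter.
\item Otherwise, make $c_t$ a guard, and call it an \emph{emergency guard}.
\end{enumerate}
The quota is one. Rule~3 gives a violation of level one. The other rules give two
voters of utility at most one, and hence a violation of level two. Each rule
preserves the three listed properties, even for the set $W_t\cup\{c_t\}$. It
remains to check that a base can always be found and that guards do not
accumulate.

\smallskip\noindent\emph{Counting guards.}
We show by induction that each $W_t$ contains at most one emergency guard. Assume
this up to time $t$. By Lemma~\ref{lem:guards}(c), each of $W_1,\ldots,W_t$
contains at most nine guards. In each of them, the number of members that are
not available singles is then at most
\begin{equation}
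3r+9+18\le30\Bigl(\frac{k}{210}-1\Bigr)+27=\frac k7-3\le L-2.
\label{eq:unavailable}
\end{equation}
In particular, two available singles exist at time $t$.

If a guard $g\in W_t$ is not senior at time $t$, then its base is contained in
$W_t$. Indeed, $L$ members of $W_t$ are older than $g$, and all of them belonged
to the committee against which $g$ was returned. By \eqref{eq:unavailable}, at
least two of them were available singles in that committee. These two survive
until time $t$, so the base does as well.

Now suppose that Rule~4 applies at time $t$. Let $W_t$ have $x$ singles and $y$
guards, of which $y'$ are senior. Since Rule~2 does not apply, at least $2r$
members are inner, so $x+y\le k-2r$. Since Rule~3 does not apply, every free
voter approves a single or a guard in $W_t$. The voters of a non-senior guard
also approve singles in $W_t$, so $k-2r\le x+2y'$. Therefore
$$
y\le2y'.
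$$
If $t$ is late and $W_t$ has $e\le1$ emergency guards, then
Lemma~\ref{lem:guards} gives $y\ge4+e$ and $y'\le1+e$, which is impossible. So
$t$ is early. All senior members are then initial, and no initial member is a
guard. Hence $y'=0$ and $y=0$. An emergency guard is thus created only when the
committee has no guard at all, which completes the induction.

\smallskip\noindent\emph{Light edges.}
A light child of the node $(W_t,c_t)$ carries a subset of $W_t\cup\{c_t\}$, which
has at most ten guards. For the heavy path starting at this child, keep the old
frozen pairs and also freeze the supports of the guards in its committee. The new
pairs are disjoint, and each contains the supports of one former guard and at
most two former singles. The invariant therefore holds at the start of the new
path.

Every $c_v$ receives its support exactly once, after all members of $W_v$ have
received theirs. Giving all other candidates the empty support completes the
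profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branching}]
Run the learner for $T$ rounds, answering with $T$ distinct candidates outside
its first proposal. The proposals and responses form a swap tree with at most $T$
leaves, and with one leaf for a single-path learner. Under the profile from
Proposition~\ref{prop:tree}, all these responses are truthful. The learner is
deterministic, so it makes the same $T$ proposals.
\end{proof}

\section{The Logarithmic Factor}
\label{sec:log}

We close the gap between $k^2$ and $k^2\log k$ for one weakening and one
strengthening of EJR+. For $L\in[k]$, \emph{$L$-bounded EJR+} forbids only
violations of level at most $L$. For the strengthening, call $(c,S)$ a
\emph{PAV objection} to $W$ if $c\notin W$, every voter in $S$ approves $c$, and
$$
\sum_{i\in S}\frac1{u_i(W)+1}\ge\frac nk .
$$
Every violation $(\ell,c,S)$ gives a PAV objection $(c,S)$. We call a committee
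\emph{PAV-stable} if it admits no PAV objection; this is the stopping condition
of \citet{HalpernEtAl2023}. For either target, the oracle accepts exactly the
committees that meet it and otherwise returns a corresponding violation or
objection. Rejection complexities are defined as before.

The upper bounds rest on the usual swap calculation
\citep{AzizEtAl2018,HalpernEtAl2023,Connor2026}, which we apply to the truncated
score
$$
\Phi^L(W):=\sum_{i\in N}H_{\min\{u_i(W),L\}}.
$$

\begin{lemma}
\label{lem:swap}
Let $L\ge1$. If $(c,S)$ is a PAV objection to $W$ and $u_i(W)<L$ for all
$i\in S$, then
$$
\frac1k\sum_{d\in W}\bigl(\Phi^L(W-d+c)-\Phi^L(W)\bigr)\ge\frac n{k^2}.
$$
\end{lemma}

\begin{proof}
Write $u_i:=u_i(W)$. A voter $i\in S$ gains $1/(u_i+1)$ in $k-u_i$ of the swaps
and is unaffected by the others, for a total of $(k+1)/(u_i+1)-1$. Any other
voter loses in at most $u_i$ swaps, and at most $1/u_i$ in each, for a total of
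at least $-1$. The sum over $d$ is therefore at least $(k+1)n/k-n=n/k$.
\end{proof}

\begin{theorem}
\label{thm:tight}
Consider deterministic full-witness learners, or randomized learners under
either kind of feedback.
\begin{enumerate}
\item[(a)] For $2\le L\le k$, the rejection complexity of $L$-bounded EJR+ lies
between $k^2/80-80$ and $k^2H_L$. For fixed $L$, it is $\Theta(k^2)$.
\item[(b)] The rejection complexity of PAV-stability lies between
$(\frac18-o(1))k^2\ln k$ and $k^2H_k$. It is $\Theta(k^2\log k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the upper bounds, following \citet{Connor2026}. In (b), put
$L:=k+1$. In both parts every response satisfies the hypothesis of
Lemma~\ref{lem:swap}, and $0\le\Phi^L\le nh$ with $h:=H_{\min\{L,k\}}$.

A randomized learner swaps the returned candidate for a uniformly random member.
Each rejection raises the expected score by at least $n/k^2$. Hence
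$\E[\min\{\tau,t\}]\le k^2h$ for every $t$, and so $\E[\tau]\le k^2h$.

A deterministic full-witness learner records the approvals revealed so far and
computes $\Phi^L$ in the recorded profile. Recording never lowers this score.
Recorded utilities are at most the true ones, so Lemma~\ref{lem:swap} applies to
the recorded profile once the latest response has been added. The learner makes
the best swap inserting $c$ and gains at least $n/k^2$. This can happen at most
$k^2h$ times.

The lower bound in (a) is the construction of Section~\ref{sec:quadratic}, which
uses only levels one and two.

For the lower bound in (b), we use independent supports whose densities grow
slowly. Let $k\ge8$ and $\varepsilon:=8/k^2$. Choose a rational $p_1$ with
$\ln k/(k-1)\le p_1\le2\ln k/k$, and put $p_t:=p_1(1+\varepsilon)^{t-1}$. Let $T$
be the largest index with $p_T\le1$. Then
$$
T\ge\frac{\ln(1/p_1)}{\varepsilon}=\Bigl(\frac18-o(1)\Bigr)k^2\ln k.
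$$
Let $D$ be a common denominator of $p_1,\ldots,p_T$, let $N:=[D]^T$, and let
$S_t$ consist of the voters whose $t$th coordinate is at most $p_tD$. A uniformly
random voter lies in the sets $S_t$ independently, with probabilities $p_t$.

Fix $t\in[T]$ and $I\subseteq[t-1]$ with $|I|\le k$, and put
$u_i:=|\{j\in I:i\in S_j\}|$. For $a\le k$ we have $a\varepsilon\le1$, so
$(1+\varepsilon)^{-a}\le1/(1+a\varepsilon)\le1-a\varepsilon/2$. Thus
$$
\sum_{j\in I}\frac{p_j}{p_t}
\le\sum_{a=1}^k(1+\varepsilon)^{-a}
\le k-\frac{\varepsilon k^2}{4}=k-2.
$$
Bernoulli's inequality gives $1-p_jz\ge(1-p_tz)^{p_j/p_t}$ for $j<t$ and
$z\in[0,1]$. Using $1/(u+1)=\int_0^1(1-z)^u\,dz$ and independence, we obtain
\[
\begin{aligned}
\frac1n\sum_{i\in S_t}\frac1{u_i+1}
&=p_t\int_0^1\prod_{j\in I}(1-p_jz)\,dz
\ge p_t\int_0^1(1-p_tz)^{k-2}\,dz\\
&=\frac{1-(1-p_t)^{k-1}}{k-1}
\ge\frac{1-1/k}{k-1}=\frac1k .
\end{aligned}
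\]
The sets $S_1,\ldots,S_T$ therefore form a support strategy for PAV objections,
and the proof of Lemma~\ref{lem:hiding} gives the lower bound $T$.
\end{proof}

\section{Discussion}

The rejection complexity of EJR+ is quadratic up to a logarithmic factor
whenever the learner has witnesses or random bits. Two levels of representation
already force the quadratic cost.

We have not determined the exact order. Theorem~\ref{thm:tight} constrains both
ways of doing so. A superquadratic lower bound must use unbounded levels, and
$\Omega(k^2\log k)$ would require levels as large as $k^{\Omega(1)}$. Our
construction does not simply repeat at higher levels: a learner may leave almost
$\ell n/k$ voters below level $\ell$, so the error term in \eqref{eq:demand}
grows with $\ell$. Conversely, an upper bound of $o(k^2\log k)$ must use more
about a violation than the fact that it is a PAV objection.

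It also remains open whether $Q_{\cand}(k)$ is polynomial. By
Theorem~\ref{thm:branching}, a polynomial learner would have to leave the tree of
swaps, for example by combining candidates obtained on different branches.

\end{document}
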